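\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setenumerate[1]{leftmargin=*,label=(\roman*)}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ko}{\mathrm{KO}}
\newcommand{\so}{\mathrm{SO}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\too}{\longrightarrow}
\newcommand{\embeds}{\hookrightarrow}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inddiff}{inddiff}
\DeclareMathOperator{\scal}{scal}

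\begin{document}

\title[Rotations and psc-metrics on totally nonspin manifolds]{Rotations and Positive Scalar Curvature metrics on totally nonspin Manifolds with spin boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Frenck's theorem that the index-difference of the boundary detects components and loops in the space of positive scalar curvature metrics on a totally nonspin manifold with spin boundary. The loop is obtained by pinching a sphere off the boundary and rotating it once. The argument needs no exotic spheres and no rigidity theorem for the action of the mapping class group. It works at every base point and removes a bordism hypothesis from the theorem.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\calR^+(M)$ be the space of positive scalar curvature metrics (psc-metrics) on a compact manifold $M$ that are products near the boundary. When $M$ is spin, the Dirac operator detects many of its homotopy groups \cite{Hit74,BERW17}. A connected manifold is \emph{totally nonspin} if its universal cover is not spin, or equivalently if $w_2$ is nonzero on $\pi_2$. Frenck \cite{Fre23} discovered that for such a manifold the Dirac operator of a spin boundary still detects classes in $\pi_0$ and $\pi_1$ of $\calR^+(M)$. This article gives a simpler proof of his theorem.

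\begin{center}\emph{As in \cite{Fre23}, the space $\calR^+(M)$ is always assumed to be non-empty.}\end{center}

\subsection{Metrics on manifolds with spin boundary}
Write $\res\colon\calR^+(M)\to\calR^+(\partial M)$ for the restriction map, $\calR^+(M)_h$ for its fibre over $h$, and $\inddiff_h$ for the index-difference based at $h$, which is recalled in Section~\ref{sec:index}.

\begin{bigthm}\label{main:boundary}
Let $M$ be a compact, totally nonspin manifold of dimension $d\ge8$ whose boundary is non-empty and spin. Take any $g\in\calR^+(M)$ and put $h=\res(g)$.
\begin{enumerate}
\item For $d\equiv0,1\pmod 8$, the map
\[\pi_1(\calR^+(M),g)\overset{\res}\too\pi_1(\calR^+(\partial M),h)\xrightarrow{\inddiff_h}\ko^{-d-1}(\pt)\cong\bbZ/2\]
is onto.
\item For all $d\ge8$, the map
\[\pi_0(\calR^+(M))\overset{\res}\too\pi_0(\calR^+(\partial M))\xrightarrow{\inddiff_h}\ko^{-d}(\pt)\]
is onto.
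\end{enumerate}
\end{bigthm}

\begin{rem}
This contains \cite[Theorem A]{Fre23}. There $M$ is oriented, and part (i) is stated for one suitable $h$, under the hypothesis that $\partial M$ is $\mathrm{Spin}\times B\pi_1(\partial M)$-nullbordant.
\end{rem}

\noindent The idea for (i) is that multiplication by the generator $\eta\in\ko^{-1}(\pt)$ maps $\ko^{-d}(\pt)$ onto $\ko^{-d-1}(\pt)$ when $d\equiv0,1\pmod8$. We pinch off from $\partial M$ a sphere whose metric has a prescribed index-difference $x$. A full rotation acts on spinors by $-1$, so rotating this metric gives a loop with index-difference $\eta x$. Because $M$ is totally nonspin, the rotation extends over the interior as a loop of diffeomorphisms. Finally we reattach the sphere.

\begin{rem}[State of the art]
The only earlier proof we know is the one in \cite{Fre23}. For (i), it starts from Hitchin's loop of diffeomorphisms of a disc \cite{Hit74}, which comes from an exotic sphere and the Gromoll filtration. The obstruction to lifting the resulting loop of metrics is removed by the rigidity theorem of \cite{Fre22}, which rests on Cerf theory and the Hatcher--Igusa $2$-index theorem. To apply it, $M$ is closed up with a right-stable metric \cite{ERW19}, and this requires the nullbordism. We use none of these three results. Our inputs are the surgery theorems and the index theory on which they are built. For (ii) the saving is smaller: we keep Frenck's strategy, and replace right-stable metrics and the bordism theorem by Gajer's theorem and explicit surgeries.

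Several ingredients have appeared elsewhere. The metrics in Lemma~\ref{lem:carr} are of the type constructed by Carr \cite{Car88}. Lemma~\ref{lem:extend} is the known triviality of the boundary Dehn twist on a totally nonspin manifold, and our proof is that of \cite[Theorem A.3]{OP22}; see also \cite{Gia08}. The sign by which a rotation acts on spinors was applied to loops of Dirac operators by Nowaczyk \cite{Now15}, and the factor $\eta$ in Lemma~\ref{lem:eta} has an analogue for Bauer--Furuta invariants in \cite{KM20}. The stretching in Lemma~\ref{lem:pinch} is a variant of the corner smoothing in \cite{ERW19}.
\end{rem}

\subsection{Extending psc-metrics from discs}
Since Theorem~\ref{main:boundary} holds at every base point, Frenck's second main result \cite[Theorem B]{Fre23} follows from it in a few lines.

\begin{bigthm}\label{main:disc}
Let $D$ be an embedded $d$-disc in a closed, totally nonspin manifold $M$ of dimension $d\ge8$, where $d\equiv0,1\pmod8$. Let $h\in\calR^+(\partial D)$, $g\in\calR^+(M\setminus\inn D)_h$ and $g_0\in\calR^+(D)_h$. Then there is a $g_1\in\calR^+(D)_h$ with $\inddiff_{g_0}(g_1)\ne0$ for which $g_1\cup g$ is isotopic to $g_0\cup g$.
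\end{bigthm}

\section{Preliminaries}

\noindent Throughout, $d\ge8$, $n=d-1$ and $I=[0,1]$. We write $h_\circ$ for the unit round metric on a sphere. We write $g_\tor$ for a torpedo metric of radius one on a disc; it is rotationally symmetric and equals $dr^2+h_\circ$ near the boundary.

\subsection{Recollection of surgery results}

\begin{thm}[Gromov--Lawson, Chernysh {\cite[Theorems 1.1, 1.2 and 1.6]{EF21}}]\label{thm:surgery}
Let $W$ be a compact manifold.
\begin{enumerate}
\item The map $\res\colon\calR^+(W)\to\calR^+(\partial W)$ is a Serre fibration.
\item Let $(K,g_K)$ be a point, a compact interval or a round sphere, and let $q\ge3$. Let $\varphi\colon K\times D^q\embeds W$ be an embedding of codimension $0$ that respects collars and satisfies $\varphi^{-1}(\partial W)=\partial K\times D^q$. Then the inclusion of
\[\calR^+(W,\varphi)\coloneqq\{g\in\calR^+(W)\mid\varphi^*g=g_K+g_\tor\}\]
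into $\calR^+(W)$ is a weak equivalence. For closed $K$, the same holds with the boundary metric fixed.
\end{enumerate}
\end{thm}

\noindent Let $W_\varphi$ be the result of surgery on $\varphi\colon S^p\times D^q\embeds\inn W$, where $q\ge3$. Deforming a metric into $\calR^+(W,\varphi)$ and replacing $h_\circ+g_\tor$ by $g_\tor+h_\circ$ defines the \emph{surgery map}
\[\calS_\varphi\colon\pi_0(\calR^+(W)_h)\too\pi_0(\calR^+(W_\varphi)_h).\]
By construction it commutes with gluing a fixed psc-manifold to $\partial W$. If also $p\ge2$, we call the surgery \emph{reversible}. In that case the opposite surgery provides an inverse to $\calS_\varphi$.

\begin{thm}[Gajer \cite{Gaj87}, Walsh {\cite[Theorem 3.1 and its proof]{Wal11}}]\label{thm:trace}
If $W$ is closed and $\calS_\varphi[h]=[h']$, then the trace of the surgery carries a psc-metric restricting to $h$ and $h'$ on its two ends.
\end{thm}

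\noindent The cited construction ends in one representative of $\calS_\varphi[h]$, and Theorem~\ref{thm:surgery}~(i) gives all others. We also use that every closed, simply connected, nonspin manifold of dimension at least $5$ has a psc-metric \cite[Corollary C]{GL80}.

\begin{lem}\label{lem:carr}
For every closed, $2$-connected $d$-manifold $X$ there is a metric $b\in\calR^+(D^n)_{h_\circ}$ with the following properties. Let $N=N_0\cup D^n$ be any closed $n$-manifold with an embedded disc.
\begin{enumerate}
\item For each $a\in\calR^+(N_0)_{h_\circ}$, some psc-metric on $(N\times I)\#X$ restricts to $a\cup g_\tor$ on $N\times\{0\}$ and to $a\cup b$ on $N\times\{1\}$.
\item Each psc-metric on $N$ is isotopic to one of the form $a\cup b$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $C\coloneqq(D^n\times I)\#X$ as a cobordism from $D^n$ to $D^n$ relative to $S^{n-1}$. The inclusions of both ends are $2$-connected, so by handle cancellation \cite{Sma62} it can be built from handles of indices $3,\dots,d-3$. It is therefore the trace of a sequence of reversible surgeries inside $D^n$. Let $[b]$ be the image of $[g_\tor]$ under the composite of their surgery maps.

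The same surgeries, performed in $N$, have trace $(N\times I)\#X$. They induce a bijection of $\pi_0(\calR^+(N))$ sending $[a\cup g_\tor]$ to $[a\cup b]$. Theorem~\ref{thm:trace} gives (i). Every class has the form $[a\cup g_\tor]$ by Theorem~\ref{thm:surgery}~(ii) with $K$ a point, so the surjectivity of this bijection gives (ii).
\end{proof}

\subsection{The index-difference}\label{sec:index}

Let $h,h'$ be psc-metrics on a closed spin $n$-manifold $N$. Give $\bbR\times N$ the metric $ds^2+(1-\chi(s))h+\chi(s)h'$, where the cutoff function $\chi$ is $0$ for $s\le0$ and $1$ for $s\ge1$. Its Clifford-linear Dirac operator is Fredholm, and $\inddiff_h(h')\in\ko^{-d}(\pt)$ is its index. Metrics parametrised by a compact space $B$ give a class in $\ko^{-d}(B)$. This agrees with Hitchin's definition \cite{Ebe17}, which also covers manifolds with a fixed boundary metric. For a loop $h_\bullet=(h_t)_{t\in\bbR/\bbZ}$ we abbreviate
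\[\ind(h_\bullet)\coloneqq\inddiff_{h_0}(h_\bullet)\in\widetilde{\ko}{}^{-d}(S^1)=\ko^{-d-1}(\pt).\]
We need three standard consequences of the Lichnerowicz formula and the additivity theorem for the index \cite[Section 3]{BERW17}.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} The index-difference is homotopy invariant, and
\[\inddiff_h(h'')=\inddiff_h(h')+\inddiff_{h'}(h''),\]
also in families. In particular, $\ind(h_\bullet)$ depends only on the free homotopy class of $h_\bullet$.
\item\label{I2} Let $X$ be a closed spin $d$-manifold. If a psc-metric on $(N\times I)\#X$ restricts to $h$ and $h'$ on the ends, then $\inddiff_h(h')=-\alpha(X)$.
\item\label{I3} The invariant $\ind$ is additive under disjoint unions and under gluing along a fixed boundary metric. Hence it is unchanged if a piece on which the loop is constant is replaced by another such piece.
\end{enumerate}
Every element of $\ko^{-d}(\pt)$ equals $\alpha(X)$ for some closed spin $d$-manifold $X$ \cite[\S II.7]{LM89}. After surgeries on circles and $2$-spheres, $X$ is $2$-connected.

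\subsection{The action of rotations}

Let $R_t\in\so(n)\subset\so(d)$ rotate the first two coordinates through the angle $2\pi t$. The loop $R_\bullet$ generates $\pi_1(\so(d))$, and it acts on $S^n$ with fixed points.

\begin{lem}\label{lem:eta}
Let $k_0,k\in\calR^+(S^n)$, with $k_0$ invariant under all $R_t$. Then
\[\ind(R_\bullet^*k)=\eta\cdot\inddiff_{k_0}(k).\]
\end{lem}

\begin{proof}
Let $G$ be the metric on $\bbR\times S^n$ that defines $x\coloneqq\inddiff_{k_0}(k)$, and let $\mathcal D$ be its Dirac operator. As $k_0$ is invariant, $\inddiff_{k_0}(R_\bullet^*k)$ is defined by the family $R_t^*G$. Lift the isometries $R_t$, $0\le t\le1$, continuously to the spinor bundles, starting with the identity. The lifts identify each operator of the family with $\mathcal D$. The lift of $R_1=\id$ is $-1$, as one sees at a fixed point.

So the family over $S^1$ is $\mathcal D\otimes\Lambda$, where $\Lambda$ is the M\"obius line bundle, and its index is $[\Lambda]x$. By \ref{I1}, $\ind(R_\bullet^*k)=([\Lambda]-1)x=\eta x$.
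\end{proof}

\begin{lem}\label{lem:extend}
Let $P$ be a compact, totally nonspin $d$-manifold that has $S^n$ as a boundary component. There is a loop of diffeomorphisms $f_t$ of $P$, based at the identity, with $f_t=R_t\times\id$ on a collar of $S^n$ and $f_t=\id$ near the rest of $\partial P$.
\end{lem}

\begin{proof}
Put $\hat P\coloneqq\inn(P\cup_{S^n}D^d)$. The added disc and a collar of $S^n$ together form a larger disc $e\colon D^d\embeds\hat P$. Taking the derivative at the centre is a weak equivalence from the space of embeddings $D^d\embeds\hat P$ to the frame bundle of $\hat P$. It takes the loop $e\circ R_t$ into a single fibre. The connecting map $\pi_2(\hat P)\to\pi_1(\mathrm{GL}_d(\bbR))=\bbZ/2$ of the frame bundle is evaluation of $w_2$, so it is onto. Hence the loop $e\circ R_t$ is nullhomotopic.

The map $f\mapsto f\circ e$ from compactly supported diffeomorphisms of $\hat P$ to embeddings is a fibration \cite{Pal60}. Our nullhomotopic loop therefore lifts to a loop $f_t$, based at the identity, with $f_t\circ e=e\circ R_t$. Each $f_t$ preserves the added disc, and so restricts to $P$.
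\end{proof}

\section{Proofs of the main results}

\noindent By the \emph{boundary index} of a loop $g_\bullet$ of psc-metrics we mean $\ind(\res g_\bullet)$. By \ref{I1}, the set of boundary indices of loops based at $g$ depends only on the path component of $g$. We may thus deform $g$ freely. By Theorem~\ref{thm:surgery}~(i) we may also deform its restriction to the boundary.

Let $M$ be as in Theorem~\ref{main:boundary} and write $\partial M=N_0\cup D^n$. The next lemma pinches off this disc.

\begin{lem}\label{lem:pinch}
Suppose $g\in\calR^+(M)$ restricts to $a\cup b$, with $a\in\calR^+(N_0)_{h_\circ}$ and $b\in\calR^+(D^n)_{h_\circ}$. Then there are a compact, totally nonspin manifold $P$ with $\partial P\cong\partial M\amalg S^n$ and a metric $g_P\in\calR^+(P)$ such that:
\begin{enumerate}
\item on $S^n$, the metric $g_P$ restricts to $c\cup b$, where $c$ is $g_\tor$ prolonged by a cylinder;
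\item each loop in $\calR^+(P)$ based at $g_P$ has the same boundary index as some loop in $\calR^+(M)$ based at $g$.
\end{enumerate}
\end{lem}

\begin{figure}[ht]
\begin{tikzpicture}
\fill[gray!25] (1,2) -- (1,1.5) arc (180:360:0.6) -- (2.2,2) -- cycle;
\draw (-2.2,0) rectangle (5.4,2);
\draw (0,0) -- (0,2);
\draw (3.2,0) -- (3.2,2);
\draw[very thick] (-2.2,2) -- (5.4,2) node[right]{$\partial M$};
\draw[thick] (1,2) -- (1,1.5) arc (180:360:0.6) -- (2.2,2);
\node at (1.6,1.5) {$\Delta$};
\node at (2.5,1.3) {$K$};
\node at (1.6,0.4) {$Q$};
\node at (-1.1,1) {$N_0\times I$};
\node at (4.3,1) {$D^n\times I$};
\node at (-1.1,2.25) {$a$};
\node at (4.3,2.25) {$b$};
\end{tikzpicture}
\caption{The collar of $M$. Each point of $Q$ stands for a unit sphere $S^{n-1}$.}\label{fig:collar}
\end{figure}

\begin{proof}
In the square $Q=I^2$ with Euclidean metric $\gamma_0$, draw a smooth U-shaped arc $K$ that ends on the top edge and is vertical near its ends. It cuts off a region $\Delta$; see Figure~\ref{fig:collar}. Choose a metric $\gamma_1$ on $Q$ that equals $\gamma_0$ near $\partial Q$ and is a product in a tubular neighbourhood of $K$. These conditions are compatible because $K$ is vertical near $\partial Q$. Put $\gamma_s=(1-s)\gamma_0+s\gamma_1$. The metric $h_\circ+L^2\gamma_s$ on $S^{n-1}\times Q$ has scalar curvature
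\[(n-1)(n-2)+L^{-2}\scal(\gamma_s).\]
Fix $L$ so large that this is positive for all $s\in I$.

Stretch the cylindrical neck between $a$ and $b$ to length $L$, and then stretch the collar of $M$ to length $L$. Now $(M,g)$ contains $(S^{n-1}\times Q,h_\circ+L^2\gamma_0)$, with the top edge in $\partial M$. Following the path $\gamma_s$, we may assume that $g=h_\circ+L^2\gamma_1$ there.

Let $g_K$ be the restriction of $L^2\gamma_1$ to $K$. Define $(P,g_P)$ by making in $(M,g)$ the replacement
\begin{equation}\label{eq:replace}
(S^{n-1}\times\Delta,\ h_\circ+L^2\gamma_1)\quad\rightsquigarrow\quad(D^n\times K,\ g_\tor+g_K).
\end{equation}
Both pieces have the same product collar along $S^{n-1}\times K$, and both are products near the top edge. Hence $g_P\in\calR^+(P)$. On the boundary, \eqref{eq:replace} removes the middle of the neck and caps the two ends with torpedoes, which gives (i). The manifold $P$ is connected and contains the complement of a collar in $M$, so it is totally nonspin.

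Let $\varphi\colon K\times D^n\embeds P$ be the new piece, so that $g_P\in\calR^+(P,\varphi)$. By Theorem~\ref{thm:surgery}~(ii), any loop based at $g_P$ is homotopic, relative to its base point, to a loop in $\calR^+(P,\varphi)$. Undoing \eqref{eq:replace} in each metric of that loop gives a loop in $\calR^+(M)$ based at $g$. On the boundary this exchanges two discs for a cylinder, and the loops are constant on these pieces. By \ref{I3} the boundary index is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:boundary}~(i)]
Choose a closed, $2$-connected $X$ such that $\alpha(X)$ generates $\ko^{-d}(\pt)$. Since $d\equiv0,1\pmod8$, we have $\eta\cdot\alpha(X)\ne0$. Let $b$ be the metric given by Lemma~\ref{lem:carr}. By part (ii) of that lemma we may assume that $\res(g)=a\cup b$. Take $(P,g_P)$ from Lemma~\ref{lem:pinch}.

The new boundary sphere consists of two discs and a cylinder, and we identify it $\so(n)$-equivariantly with the standard $S^n$. It carries the metric $k\coloneqq c\cup b$. The metric $k_0\coloneqq c\cup g_\tor$ is $\so(n)$-invariant, and $\inddiff_{k_0}(k)=-\alpha(X)$ by Lemma~\ref{lem:carr}~(i) and \ref{I2}.

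With $f_t$ as in Lemma~\ref{lem:extend}, the loop $f_t^*g_P$ restricts to $R_t^*k$ on $S^n$ and is constant on the rest of $\partial P$. By Lemma~\ref{lem:eta} its boundary index is $\eta\cdot\alpha(X)\neq0$. Lemma~\ref{lem:pinch}~(ii) gives a loop based at $g$ with the same boundary index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:boundary}~(ii)]
Given $x\in\ko^{-d}(\pt)$, choose a closed, $2$-connected $X$ with $\alpha(X)=-x$. By Theorem~\ref{thm:surgery} we may assume that $h=a\cup g_\tor$. Gluing the metric from Lemma~\ref{lem:carr}~(i) to $g$ gives a psc-metric on $M\#X$ with boundary metric $h'\coloneqq a\cup b$, and $\inddiff_h(h')=x$ by \ref{I2}. It remains to extend $h'$ over $M$ itself.

Let $T$ be the nontrivial linear $S^{d-2}$-bundle over $S^2$. It has a section, and $w_2(T)$ is nonzero on it. So $\overline X\#T$ is simply connected and nonspin, and has a psc-metric. Taking the connected sum, we extend $h'$ to a psc-metric on $M\#X\#\overline X\#T$. It suffices to turn this manifold into $M$ by interior surgeries of codimension at least $3$.

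The manifold $C\cong X\setminus\inn D^d$ from the proof of Lemma~\ref{lem:carr} is a disc with handles of indices $3,\dots,d-3$. Hence $X\#\overline X=\partial(C\times I)$ arises from $S^d$ by reversible surgeries. Reversing them leaves $M\#T$.

Surgery on a fibre $F\subset T$ turns $T$ into $S^d$. In other words, $M\#T$ arises from $M$ by a surgery with belt sphere $F$. Choose an embedded $2$-sphere in $\inn M$ on which $w_2$ is nonzero, and join it to the section of $T$ by a tube avoiding $F$. On the resulting $2$-sphere $\Sigma$ the class $w_2$ vanishes, so its normal bundle is trivial. Moreover, $\Sigma$ meets $F$ transversely in one point. By handle cancellation, surgery on $\Sigma$, which has codimension $d-2$, gives back $M$ relative to its boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:disc}]
Theorem~\ref{main:boundary}~(i) gives a loop $G_t$ in $\calR^+(M\setminus\inn D)$, based at $g$, whose restriction $h_t$ satisfies $\ind(h_\bullet)\ne0$. Lift $h_t$ to a path $g_t$ in $\calR^+(D)$ starting at $g_0$. Then $g_t\cup G_t$ is an isotopy from $g_0\cup g$ to $g_1\cup g$. For any path $g_t$ of psc-metrics on a compact spin manifold that restricts to a loop $h_\bullet$ on the boundary, one has $\inddiff_{g_0}(g_1)=\pm\ind(h_\bullet)$ \cite[Section 3.6]{BERW17}. Thus $\inddiff_{g_0}(g_1)\ne0$.
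\end{proof}

\end{document}
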